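# Heavy-traffic convergence of value functions for general processing networks, with the optimal polynomial rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the optimal discounted cost of a processing network converges in heavy traffic to the value of its diffusion control problem. We need only uniformly integrable second moments, a balanced allocation, and that jobs can reach every buffer. The balanced allocation need not be unique, the covariance may be degenerate, and no Skorokhod map is involved. Under $p$-th moments, $p>2$, the error is $O(r^{-\min(1/3,\,1-2/p)}\log r)$ plus the error in the parameters. For every $p$ this exponent is optimal.

## 1. Previous results and what is new

Budhiraja and Ghosh [BG1] proved that the Brownian control problem gives an asymptotic lower bound for unitary networks. In [BG2, Theorem 2.18] they proved convergence of the value functions, without a rate. Besides convergence of the parameters and uniformly integrable second moments, they assume:

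1. the static allocation problem has a unique solution, which loads every server fully;
2. every buffer has a basic activity;
3. the control matrix of the workload formulation has no zero column;
4. the limiting covariance is positive definite;
5. the renewal processes satisfy deviation bounds $O(t^{-m})$ with $m>2$;
6. an associated Skorokhod map is well defined and Lipschitz.

Atar, Castiel and Reiman dropped uniqueness for parallel server systems with one-dimensional workload. They proved a lower bound [ACR1], and attained it for two classes and two servers under further moment and nondegeneracy conditions [ACR2].

Explicit optimal policies are known under complete resource pooling [AK]. For resource sharing networks, [BJ] attains a benchmark that is optimal when the effective holding cost is monotone. For general networks, [AGHS] proposes a policy whose near-optimality is conjectured and tested numerically. Error bounds exist in the different Halfin–Whitt regime [AG], but I know of none for the general networks of [BG2].

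This paper proves the following.

* **Convergence without assumptions 1–6.** They are replaced by two conditions that they imply, (A2) and (A3) below. The workload may have any dimension, and an activity may use several servers. In particular, the lower bound of [ACR1] is attained for any number of classes and servers.
* **A rate of convergence** in the same generality.
* **Optimality of the exponent** over this class of networks.

I do not claim that the exponent is optimal within the smaller class of [BG2]. The policies constructed here use preemption and processor sharing, as [BG2] and [ACR1] allow, and they require solving a dynamic program.

The proof borrows discrete review [H], multiparameter stopping times [Ku, BG1], a control direction that raises every buffer [BG2], mollification of subsolutions [Kr], and burstiness bounds in the style of [C].

## 2. Model and results

### The network

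There are $I$ buffers and a finite set $\mathbb S$ of *streams*, consisting of arrival streams and $J$ activities. The parameter $r$ tends to infinity along a sequence.

Stream $k$ has i.i.d. *items* $(v_k(n),d_k(n))$, $n\ge1$, and all these variables are independent. The duration $v_k>0$ has mean $1/\mu_k^r$ and standard deviation $\sigma_k^r$. For an arrival stream, the displacement $d_k\in\mathbb Z^I$ adds a job to a fixed buffer. For an activity, it removes a job from a fixed buffer and routes it at random to a buffer or out of the network. Its law does not depend on $r$, and has mean $g_k$ and covariance $\Gamma_k$.

The set of allocations is
$$\mathcal A=\{a\in\mathbb R_+^{\mathbb S}: a_k=1\text{ for arrival streams},\ Aa\le\mathbf 1\}.$$
Here $A\ge0$, its arrival columns vanish, and each activity column has largest entry 1. The network is *unitary* if each activity column is a coordinate vector. Fix $\gamma>0$, $h\in(0,\infty)^I$, and $c\in\mathbb R^{\mathbb S}$ with $c\cdot a\ge0$ on $\mathcal A$.

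We work in diffusion scale. A policy is a process $T(t)=\int_0^ta(s)ds$ with $a(s)\in\mathcal A$. Given $q^r\in r^{-1}\mathbb Z_+^I$, put
$$N_k(t)=\max\Big\{n\ge0:\sum_{j\le n}v_k(j)\le r^2T_k(t)\Big\},\qquad Q(t)=q^r+\frac1r\sum_k\sum_{n\le N_k(t)}d_k(n),$$
and $L(t)=r\,c\cdot T(t)$. The cost is
$$\mathcal J^r(T)=\mathbb E\int_0^\infty e^{-\gamma t}(h\cdot Q\,dt+dL)=\mathbb E\int_0^\infty e^{-\gamma t}(h\cdot Q+\gamma L)\,dt .$$

For $\nu\in\mathbb Z_+^{\mathbb S}$, let $\mathcal F_\nu$ be generated by the first $\nu_k$ items of each stream $k$ and by an independent σ-field. A random $\nu$ is a *stopping point* if $\{\nu\le m\}\in\mathcal F_m$ for all $m$. Decomposing according to the value of $\nu$ gives these standard facts.

* Stopping points are preserved by maxima and by adding an $\mathcal F_\nu$-measurable vector in $\mathbb Z_+^{\mathbb S}$.
* The items after a stopping point $\nu$ have their original law and are independent of $\mathcal F_\nu$.
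* The coordinate $\nu_k$ is a stopping time for the filtration $\mathcal H^k$ that reveals stream $k$ item by item and everything else at the start.

Call a policy *admissible* if $Q\ge0$ and each $N(t)+\mathbf 1$ is a stopping point. In a non-unitary network we also require that $T(t)$ be $\mathcal F_{N(t)+\mathbf 1}$-measurable. Let $V_-^r$ be the infimum of the cost over admissible policies.

Let $V_+^r\ge V_-^r$ be the infimum over admissible policies that are nonrandomized, observe only past completions, and use an activity only when its buffer holds at least $J$ jobs. Such an activity always has a job available. We estimate both values, and hence the value over every intermediate class.

### Assumptions

* **(A1)** $q^r\to q$, $\sigma^r\to\sigma\ge0$, and $\theta^r:=r(\mu^r-\mu)\to\theta$, where all $\mu_k>0$. The variables $v_k(1)^2$ are uniformly integrable over $r$.
* **(A2)** Let $F$ have columns $\mu_kg_k$. The set of *modes* $\mathcal X=\{a\in\mathcal A:Fa=0,\ c\cdot a=0\}$ is nonempty.
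* **(A3)** The buffers can be ordered so that each has arrivals or receives jobs, with positive probability, from an activity serving an earlier buffer.

### The diffusion control problem

Let $B$ have columns $\theta_kg_k$, and let $H_k=\sqrt{\mu_k}\,[\Gamma_k^{1/2},\ \mu_k\sigma_kg_k]$. A control consists of a filtered space with independent $(I+1)$-dimensional Brownian motions $W_k$, a progressively measurable $\mathcal X$-valued process $x$, and an adapted càdlàg process $Y$. We require that $Y(0)$ and all increments of $Y$ lie in $\mathcal C=\operatorname{cone}(\mathcal A-\mathcal X)$, and that
$$Z=q+X+FY\ge0,\qquad X(t)=\int_0^tBx\,ds+\sum_k\int_0^t\sqrt{x_k}\,H_k\,dW_k .$$
Let $V(q)$ be the infimum of $\mathbb E\int_0^\infty e^{-\gamma t}(h\cdot Z+\gamma\,c\cdot Y)dt$.

Put $\delta_r=|q^r-q|+|\theta^r-\theta|+|\sigma^r-\sigma|$ and $\alpha(p)=\min(1/3,\,1-2/p)$.

**Theorem 1.** Assume (A1)–(A3).

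(a) $V_\pm^r\to V(q)$.

(b) If $\sup_r\max_k\mathbb Ev_k^p<\infty$ for some $p>2$, then for all large $r$,
$$|V_\pm^r-V(q)|\le C\big(\delta_r+r^{-\alpha(p)}\log r\big).$$

**Theorem 2.** For every $p>2$ there is a sequence of unitary networks satisfying the hypotheses of Theorem 1(b), with $\delta_r=o(r^{-\alpha(p)})$ and
$$\liminf_{r\to\infty} r^{\alpha(p)}\big(V_-^r-V(q)\big)>0 .$$

### Relation to earlier formulations

In the setting of [BG2], let $c\cdot a$ be the cost rate of idleness and nonbasic activities. Then $\mathcal X=\{x^*\}$, and our $-Y$ is exactly a control for their Brownian problem, with the renewal variances read as $\mu^3\sigma^2$. Their network value lies between $V^r_-$ and $V^r_+$.

Their assumptions also imply (A3). By flow balance, basic activities serving unreachable buffers route jobs only to such buffers. Switching these activities off gives another optimal allocation. So by 1 and 2 there is no unreachable buffer.

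In the setting of [ACR1], $c=0$ and the dual static problem has a unique solution, with buffer component $y^*\ge0$. By LP duality, $y\cdot Fa\ge0$ on $\mathcal A$ exactly when $y\in\mathbb R_+y^*$. Hence $F\mathcal C=\{u:y^*\cdot u\ge0\}$. The best $Y$ then reflects the workload $y^*\cdot Z$ at zero and stores it in a buffer minimizing $h_i/y_i^*$. What remains is their workload control problem, so Theorem 1(a) shows that their bound is attained.

### Reduction to three estimates

Fix $0<\varepsilon\le1/3$ and $r$ with $r\varepsilon^3\ge C_0$, where $C_0\ge2$ is a sufficiently large constant. Other constants $C$ and $c_0>0$ may change from line to line, and do not depend on $r,\varepsilon,t,C_0$ or the policy. Set
$$\Delta=\varepsilon^2,\qquad\beta=e^{-\gamma\Delta},\qquad\ell=r\varepsilon,$$
$$\tau=\frac1\varepsilon\max_k\mathbb E\Big[(1+v_k)^2\min\Big(1,\frac{1+v_k}\ell\Big)\Big],\qquad\vartheta=\varepsilon\log\frac1\varepsilon+\tau .$$
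Note that $1/\ell\le\Delta$ and $1/(r\varepsilon^2)\le\min(\varepsilon,\tau)$.

Section 4 defines the value $U$ of a discrete-time problem. Sections 5, 7 and 8 prove, respectively,
$$|U(q^r)-V(q)|\le C(\vartheta+\delta_r),\qquad V_+^r\le U(q^r)+C\vartheta,\qquad U(q^r)\le V_-^r+C\vartheta.\tag{1}$$

These imply Theorem 1. For fixed $\varepsilon$, uniform integrability gives $\tau\to0$ as $r\to\infty$. Letting $\varepsilon\to0$ afterwards proves (a). For (b) we may assume $p\le3$. Then $\tau\le C\varepsilon^{1-p}r^{2-p}$, and we take $\varepsilon=C_0^{1/3}r^{-(1-2/p)}$.

## 3. Geometry

Write $Ga=(Fa,c\cdot a)$ and $\mathcal K=G\mathcal C=\operatorname{cone}(G\mathcal A)\subset\mathbb R^I\times\mathbb R_+$. The largest subspace of this polyhedral cone has the form $\mathcal N\times\{0\}$. Let $\pi$ be the orthogonal projection with that kernel, and also write $\pi$ for its action on $\mathbb R^I$. Let $\mathcal V$ be the set of vertices of $\mathcal X$.

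**Lemma 3.**

(a) Each $\kappa\in\mathcal K$ can be written measurably as $\lambda Ga$ with $a\in\mathcal A$ and $0\le\lambda\le C|\kappa|$.

(b) For $\kappa_i\in\mathcal K$, we have $\sum|\pi\kappa_i|\le C|\sum\kappa_i|$.

(c) In the order of (A3), there are $a^1,\dots,a^I\in\mathcal A$ such that $a^i$ serves only buffers before $i$, $Fa^i\ge0$, and $(Fa^i)_j>0$ for $j\le i$.

(d) If $e\in\operatorname{cone}\mathcal A$ and $e-\Delta x\notin\operatorname{cone}\mathcal A$ for every $x\in\mathcal V$, then $|e|\le C(\Delta+|Ge|)$.

*Proof.* (a) By Carathéodory's theorem, $\kappa$ is a nonnegative combination of linearly independent images of vertices of $\mathcal A$. There are finitely many such families.

(b) The closed cone $\pi\mathcal K$ is pointed, so some linear functional dominates the norm on it.

(c) Let $a^1$ idle all activities. Let $a'$ run only the activity feeding buffer $i$, or no activity if $i$ has arrivals. Take $a^i=(1-s)a^{i-1}+sa'$ with $s>0$ small. The coordinates of $Fa^i$ before $i$ stay positive. No buffer from $i$ onward is served, and buffer $i$ has positive inflow.

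(d) Within the subspace where the arrival coordinates agree, $\operatorname{cone}\mathcal A$ is given by finitely many linear inequalities $f_j\ge0$. The $f_j$ are the coordinates and the capacity slacks, and $f_j\le1$ on $\mathcal A$. Let $D=\{j:f_j(e)<\Delta\}$.

A vertex $x$ with $f_j(x)=0$ for all $j\in D$ would satisfy $e-\Delta x\in\operatorname{cone}\mathcal A$. So the face of $\mathcal X$ defined by these equations is empty. Therefore $|Ga|+\sum_{j\in D}f_j(a)$ has a positive minimum on $\mathcal A$. There are finitely many sets $D$, and homogeneity gives the claim. ∎

By (c), $\mathcal K$ contains a vector $\kappa^\circ=(u^\circ,l^\circ)$ with $u^\circ\ge\mathbf 1$. If a nonnegative state path is perturbed by an adapted error $\mathcal E$, adding the cumulative control $\kappa^\circ\sup_{s\le t}|\mathcal E(s)|$ makes it nonnegative again. We call this a *repair*. It takes the place of the Skorokhod map.

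## 4. A discrete-time problem

Let $B^r,H_k^r$ be defined like $B,H_k$, using $\theta^r,\mu^r,\sigma^r$. Put
$$\xi_k(n)=d_k(n)-\mu_k^rv_k(n)g_k,\qquad S_k(n)=\sum_{j\le n}\xi_k(j),\qquad m_k(x)=\lfloor r^2\Delta\mu_k^rx_k\rfloor .$$
Then $\mathbb E\xi_k=0$ and $\mu_k^r\operatorname{Cov}\xi_k=H_k^r(H_k^r)^\top$. For $x\in\mathcal V$ consider two noise laws:

* the *network noise*, which is the law of $\Delta B^rx+r^{-1}\sum_kS_k(m_k(x))$;
* the *Gaussian noise*, with mean $\Delta B^rx$ and covariance $\Delta\sum_kx_kH_k^r(H_k^r)^\top$.

Both have mean $O(\Delta)$ and second moment $O(\Delta)$. This section applies to either. Write $P^xf(w)=\mathbb Ef(w+\zeta)$, where $\zeta$ has the noise law for $x$.

A *strategy*, on any filtered space, chooses adapted $\kappa_n=(u_n,l_n)\in\mathcal K$ and $x_n\in\mathcal V$. Its states satisfy
$$w_n=z_n+u_n\ge0,\qquad z_{n+1}=w_n+\zeta_{n+1},\qquad z_0=z\in\mathbb R^I.$$
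The noise is adapted, and $\zeta_{n+1}$ has the law for $x_n$ conditionally on the past. The cost is $\mathbb E\sum_{n\ge0}\beta^n(\Delta\,h\cdot w_n+l_n)$. Let $U(z)$ be its infimum.

The finite-horizon values have a common Lipschitz constant $C$, since a change of initial state can be repaired. They are at most $C(1+|z|)$, by repairing an uncontrolled walk and using Doob's inequality. They therefore increase locally uniformly to a limit. Since $h>0$, the minima in their dynamic programming recursion are attained in a common compact set for each $z$. So the limit solves
$$U(z)=\min\{l+\Delta\,h\cdot w+\beta P^xU(w):(u,l)\in\mathcal K,\ w=z+u\ge0,\ x\in\mathcal V\}.\tag{2}$$
The limit is indeed $U$: it is a lower bound for every cost, and a measurable minimizer in (2) attains it. From (2),
$$U(z)\le l+U(z+u)\quad\text{for }(u,l)\in\mathcal K,\tag{3}$$
$$U(w)\le\Delta\,h\cdot w+\beta P^xU(w)\quad\text{for }w\ge0,\ x\in\mathcal V.\tag{4}$$
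In particular, $U$ is invariant under translations in $\mathcal N$.

Define the Bellman gaps of a strategy by
$$b_n=[l_n+U(w_n)-U(z_n)]+[\Delta\,h\cdot w_n+\beta P^{x_n}U(w_n)-U(w_n)].$$
Both brackets are nonnegative. If the cost is finite then $\beta^n\mathbb E|z_n|\to0$, and telescoping gives
$$\text{cost}=U(z)+\mathbb E\sum_n\beta^nb_n.\tag{5}$$

**Lemma 4.** Let $z=q^r$ and $\Theta_n=\varepsilon^{-1}+\sum_{1\le i\le n}|\zeta_i|$, so that $\|\Theta_n\|_2\le C(1+n\Delta)/\varepsilon$.

(a) Every strategy satisfies
$$|w_n|+\Big|\sum_{i\le n}\kappa_i\Big|\le C\Big(\Theta_n+\Delta^{-1}\sum_{i\le n}b_i\Big).$$

(b) There is an optimal strategy, whose decisions are functions of the past noise, with $|w_n|+\sum_{i\le n}|\kappa_i|\le C\Theta_n$.

*Proof.* (a) Summing the first brackets and using the Lipschitz property gives
$$U(w_n)+\sum_{i\le n}l_i\le U(z)+\sum_{i\le n}b_i+C\sum_{1\le i\le n}|\zeta_i|.$$
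The second bracket gives $\Delta\,h\cdot w_n\le b_n+(1-\beta)U(w_n)+C\varepsilon$. These bound $\sum l_i$ and $|w_n|$. Finally, $\sum_{i\le n}u_i=w_n-z-\sum_{1\le i\le n}\zeta_i$.

(b) By $\mathcal N$-invariance, a minimizing $w$ in (2) solves the linear program $\min\{h\cdot w':w'\ge0,\ \pi w'=\pi w\}$. Any other solution of this program may replace it. For $n\ge1$, choose the solution nearest to $w_{n-1}$.

The solution set of a linear program, where nonempty, is Lipschitz in the right-hand side for the Hausdorff distance [MS]. Hence $|w_n-w_{n-1}|\le C|\pi(w_n-w_{n-1})|$, and so $|\kappa_n|\le C(|\pi\kappa_n|+|\zeta_n|)$. Sum this, and apply Lemma 3(b) and part (a) with all $b_i=0$. ∎

## 5. Comparison with the diffusion problem

From now on $U$ is the value for the network noise and $U^g$ the value for the Gaussian noise. Let $V_r$ be the diffusion value with coefficients $B^r,H_k^r$. Use the same control in the problems for $V_r$ and $V$, and repair the difference. Doob's inequality gives
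$$|V_r(q^r)-V(q)|\le C(\delta_r+1/r).$$
So the first estimate in (1) follows from the next two lemmas.

Let $\eta$ have a fixed smooth density supported in the unit ball. For $R\ge1$ put $M_Rf(z)=\mathbb Ef(z+\varepsilon\eta+R\varepsilon\mathbf 1)$. For $f=U$ or $U^g$,
$$|M_Rf-f|\le CR\varepsilon,\qquad|D^jM_Rf|\le C\varepsilon^{1-j}\quad(j=1,2,3).$$

**Lemma 5.** $|U-U^g|\le C(\varepsilon+\tau)$.

*Proof.* Let $\phi=M_1f$, with $f$ either value function. Then $\phi$ satisfies (3). Since $\eta+\mathbf 1\ge0$, it also satisfies (4) for its own noise, up to an error $C\Delta\varepsilon$.

Following Lindeberg, replace the summands $\xi_k/r$ of the network noise, one at a time, by centered Gaussian vectors with the same covariance. By Taylor's formula, each replacement changes $P^x\phi$ by at most
$$C\,\mathbb E\min\Big(\frac{|\xi_k|^2}{r^2\varepsilon},\frac{|\xi_k|^3}{r^3\varepsilon^2}\Big)+\frac C{r^3\varepsilon^2}\le\frac{C\tau}{r^2}.$$
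There are at most $Cr^2\Delta$ replacements. Rounding in $m_k$ changes the covariance by $O(r^{-2})$, which contributes at most $C/(r^2\varepsilon)\le C\Delta\tau$.

Thus $\phi$ satisfies (4) for the other noise, up to $C\Delta(\varepsilon+\tau)$. Telescoping along an optimal strategy for that noise bounds $\phi$ by the other value function plus $C(\varepsilon+\tau)$. ∎

**Lemma 6.** $|U^g(q^r)-V_r(q^r)|\le C\varepsilon\log(1/\varepsilon)$.

*Proof.* Run an optimal Gaussian strategy in continuous time: apply $\kappa_n$ at time $n\Delta$, and use mode $x_n$ until $(n+1)\Delta$. The oscillation $o_n$ of $X$ on this interval satisfies $\mathbb Ee^{o_n/\varepsilon}\le C$. Hence $\mathbb E\max_{n\le t/\Delta}o_n\le C\varepsilon\log(2+t/\Delta)$. Repairing these oscillations gives $V_r(q^r)\le U^g(q^r)+C\varepsilon\log(1/\varepsilon)\le C$.

For the converse we build a smooth approximate subsolution. Let $P_s^x$ and $\mathcal G^x$ be the semigroup and generator of $X$ in the constant mode $x$. Put $\bar P^x=\Delta^{-1}\int_0^\Delta P_s^x\,ds$ and
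$$\phi=\Big(\prod_{x\in\mathcal V}\bar P^x\Big)M_RU^g,$$
where $R$ is a large constant times $\log(1/\varepsilon)$. Then $|\phi-U^g|\le CR\varepsilon$, and $\phi$ satisfies (3).

All these operators are convolutions, so they commute. Also $\mathcal G^x\bar P^x=\Delta^{-1}(P_\Delta^x-\mathrm{Id})$. Therefore, for $x\in\mathcal V$,
$$\mathcal G^x\phi(z)=\mathbb E\big[\Delta^{-1}(P_\Delta^xU^g-U^g)(z+\Xi)\big].$$
Here $\Xi$ is $R\varepsilon\mathbf 1+\varepsilon\eta$ plus one Brownian increment, of duration at most $\Delta$, for each other vertex. So $\|\Xi\|_2\le CR\varepsilon$ and $\mathbb P(\Xi\not\ge0)\le\varepsilon^4$.

Use (4) when $w\ge0$ and the Lipschitz bound otherwise. This gives, for all $w\in\mathbb R^I$,
$$\Delta^{-1}(P_\Delta^xU^g-U^g)(w)\ge\gamma U^g(w)-h\cdot w-C(1+|w|)\big(\varepsilon+\varepsilon^{-1}1_{\{w\not\ge0\}}\big).$$
Taking $w=z+\Xi$ and using Cauchy–Schwarz,
$$\mathcal G^x\phi(z)\ge\gamma\phi(z)-h\cdot z-CR\varepsilon(1+|z|),\qquad z\ge0.\tag{6}$$
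Since $\mathcal G^x$ is linear in $x$, (6) holds for all $x\in\mathcal X$.

Take a diffusion control with finite cost $\mathcal J$. By $\mathcal N$-invariance, $\phi(Z)=\phi(q^r+X+\pi FY)$. The process $\pi GY$ has increments in $\mathcal K$, and it has finite variation by Lemma 3(b). Apply Itô's formula to $e^{-\gamma t}\phi(Z(t))$. By (3), the control terms together with $e^{-\gamma t}d(c\cdot Y)$ are nonnegative.

Now use (6), and let $t\to\infty$ along a sequence with $e^{-\gamma t}\mathbb E|Z(t)|\to0$. Since $|Z|\le C\,h\cdot Z$, we get $\phi(q^r)\le\mathcal J+CR\varepsilon(1+\mathcal J)$. Take the infimum over controls. ∎

## 6. Pathwise estimates for the network

Let $\tilde S_k$ be the partial sums of the centered vectors $\tilde\xi_k=(\xi_k,\,1-\mu_k^rv_k)$, and put
$$\Omega(n)=\max_k\max_{0\le i\le j\le n}\Big(|\tilde S_k(j)-\tilde S_k(i)|-\frac{j-i}\ell\Big).$$
Let $N_k^0(t)$ be the count $N_k(t)$ when $T_k(t)=t$. Define the nondecreasing processes
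$$\bar n(t)=1+\max_kN_k^0(t)+\lceil r^2t\max_k\mu_k^r\rceil,\qquad\omega(t)=\frac{1+\Omega(\bar n(t))}r .$$

**Lemma 7.** $\mathbb E\omega(t)\le C(1+t)\vartheta$ and $\mathbb E\omega(t)^2\le C(1+t)$.

*Proof.* The index $\bar n=\bar n(t)$ is a stopping time when the $n$-th items of all streams are revealed together. Lorden's inequality [L] states that $\mathbb E(N_k^0(t)+1)\le\mu_k^rr^2t+(\mu_k^r)^2\mathbb Ev_k^2$. So $\mathbb E\bar n\le Cr^2(1+t)$, and Doob's inequality gives the second claim.

Write $\tilde\xi=\xi'+\xi''$, the centered parts on $\{1+v\le\ell\}$ and $\{1+v>\ell\}$. Then $\mathbb E|\xi''|\le C\tau/r$. By Wald's identity, the $\xi''$ contribute at most $Cr(1+t)\tau$ to $\mathbb E\Omega(\bar n)$.

Let $S'_k$ be the partial sums of $\xi'_k$, let $m=\lceil\ell^2\rceil$, and for integers $b\ge0$ put
$$\Omega_b=\max_k\sup_{j\ge bm}\big(|S_k'(j)-S_k'(bm)|-(j-bm)/\ell\big).$$
Each coordinate $y$ of $\pm\xi'$ is centered, is bounded by $C\ell$, and has variance at most $C$. So $\mathbb Ee^{sy}\le e^{Cs^2}$ for $0\le s\le1/\ell$. The exponential supermartingale inequality, with $s$ a small multiple of $1/\ell$, now gives $\mathbb Ee^{c_0\Omega_b/\ell}\le C$.

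The variable $\Omega_b$ is independent of the event $\{bm<\bar n\}$. Hence
$$\mathbb E\max_{b:\,bm<\bar n}e^{c_0\Omega_b/\ell}\le C\sum_b\mathbb P(bm<\bar n)\le C(1+t)/\varepsilon^2 .$$
The contribution of $\xi'$ to $\Omega(\bar n)$ is at most $2\max_{bm<\bar n}\Omega_b+2m/\ell$. Jensen's inequality finishes the proof. ∎

**Lemma 8.** Items with index at most $\bar n(t)$ have duration at most $Cr\omega(t)$. For every policy and every index vector $\nu$ with all $\nu_k\le\bar n(t)$, pathwise,
$$|N_k(t)/r^2-\mu_k^rT_k(t)|\le C\big(\omega(t)/r+t/\ell\big),\tag{7}$$
$$\Big|Q(t)-q^r-(rF+B^r)T(t)-\frac1r\sum_kS_k(\nu_k)\Big|\le C\Big(\omega(t)+\varepsilon t+\frac1\varepsilon\max_k\Big|\frac{\nu_k}{r^2}-\mu_k^rT_k(t)\Big|\Big).\tag{8}$$

*Proof.* The first claim is the case $j=i+1$ in the definition of $\Omega$. So $r^2T_k(t)$ differs from $\sum_{n\le N_k(t)}v_k(n)$ by at most $Cr\omega$. The last coordinate of $\tilde S_k$ then gives $|N_k-r^2\mu_k^rT_k|\le Cr\omega+N_k/\ell$. Since $\ell\ge2$, this implies (7).

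Substituting $d_k=\xi_k+\mu_k^rv_kg_k$ in $Q$ shows that for $\nu=N(t)$ the left side of (8) is at most $C\omega$. For general $\nu$, use $|S_k(\nu_k)-S_k(N_k)|\le r\omega+|\nu_k-N_k|/\ell$, then (7) and $1/\ell\le\varepsilon^2$. ∎

## 7. The upper bound

### The policy

Drive the strategy of Lemma 4(b) with the network's own items:
$$\nu_0=0,\qquad\nu_{n+1}=\nu_n+m(x_n),\qquad\zeta_{n+1}=\Delta B^rx_n+\frac1r\sum_k\big(S_k(\nu_{n+1,k})-S_k(\nu_{n,k})\big).$$
The $\nu_n$ are stopping points, so the noise has the required law. Write $\kappa_n=\lambda_nGa_n$ as in Lemma 3(a). Let $\bar x$ be the average of the vertices of $\mathcal X$.

The network runs cycles $n=0,1,\dots$, each with three stages.

1. **Wait.** Use $\bar x$ until $N\ge\nu_n$. The completed items now determine $\kappa_n$ and $x_n$.
2. **Push.** Use $a_n$ for time $\lambda_n/r$.
3. **Run.** Use $x_n$ for time $\Delta$.

There is one **override**. While some buffer holds fewer than $J$ jobs, suspend this schedule and use $a^i$, where $i$ is the first such buffer.

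The allocation changes only at completions and at ends of stages, hence finitely often in bounded time. Only buffers with at least $J$ jobs are served, so $Q\ge0$. Two realizations that agree on the items up to $\nu$ have the same trajectory as long as $N+\mathbf 1\le\nu$. The policy is therefore admissible, and it belongs to the class defining $V_+^r$.

### Tracking

Let $D(t)$ and $O_i(t)$ be the time spent waiting and in override $i$, respectively. Put $O=\sum_iO_i$, $\Theta(t)=\Theta_{\lfloor t/\Delta\rfloor}$, and
$$\rho(t)=\frac1r\sum_{i\le t/\Delta}\lambda_i+D(t)+O(t).$$
Suppose that $t$ lies in cycle $n$, so $n\Delta\le t$. For some $s\in[0,1]$ and $s'\in[0,\Delta]$,
$$T(t)=\Delta\sum_{i<n}x_i+s'x_n+\frac1r\Big(\sum_{i<n}\lambda_ia_i+s\lambda_na_n\Big)+D\bar x+\sum_iO_ia^i.\tag{9}$$
Consequently
$$\Big|T(t)-\Delta\sum_{i<n}x_i\Big|+\max_k\Big|\frac{\nu_{n,k}}{r^2}-\mu_k^rT_k(t)\Big|\le C\big(\Delta(1+t)+\rho(t)\big).$$
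The definition of $\Omega$ also gives $|\zeta_n|\le C(\omega(t)+\varepsilon)$ for $n\ge1$.

Let $\tilde Z(t)=(1-s)w_{n-1}+sw_n\ge0$, where $w_{-1}=q^r$. Since $F$ vanishes on $\mathcal X$, (8) with $\nu=\nu_n$ yields
$$Q(t)=\tilde Z(t)+r\sum_iO_i(t)Fa^i+\mathcal E(t),\qquad|\mathcal E(t)|\le\bar{\mathcal E}(t):=C\Big(\omega(t)+\varepsilon(1+t)+\frac{\rho(t)}\varepsilon\Big).\tag{10}$$

During override $i$ we have $Q_i<J/r$. So (10) and Lemma 3(c) give $rO_i\le C\bar{\mathcal E}$ at those times. Since $O_i$ is continuous and grows only then, and $\bar{\mathcal E}$ is nondecreasing, we get
$$rO(t)\le C\bar{\mathcal E}(t)\quad\text{for all }t.$$

While the network waits in cycle $n$, some $k$ has $N_k<\nu_{n,k}$. Some vertex uses this stream, so $\bar x_k\ge c_0$. By (9), $\mu_k^r\bar x_kD\le\mu_k^rT_k-N_k/r^2$. Thus (7) and the same monotonicity argument give
$$rD(t)\le C(\omega(t)+t/\varepsilon)\quad\text{for all }t.$$

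Together with Lemma 4(b), these bounds give $r\rho\le C(\Theta+\omega+(1+t)/\varepsilon)+Cr\rho/\ell$. For large $C_0$ the last term can be absorbed on the left. Lemma 7 then yields
$$\|\rho(t)\|_2\le C(1+t)/\ell,\qquad\mathbb E\bar{\mathcal E}(t)\le C(1+t)\vartheta.\tag{11}$$

### The cost

We have $h\cdot Q\le h\cdot\tilde Z+C\bar{\mathcal E}$ and $L(t)\le\sum_{n\le t/\Delta}l_n+C\bar{\mathcal E}(t)$.

The run stage of cycle $n$ occupies time at most $\Delta$, all of it after $n\Delta$, and $\tilde Z=w_n$ there. The times in $[0,t]$ outside run stages have measure at most $\rho(t)$, and $|\tilde Z|\le C\Theta(t)$ on $[0,t]$. By (11) and Cauchy–Schwarz, these times contribute at most
$$C\sum_{j\ge0}e^{-\gamma j}\,\mathbb E[\Theta(j+1)\rho(j+1)]\le\frac C{r\varepsilon^2}\le C\varepsilon$$
to $\mathbb E\int e^{-\gamma t}h\cdot\tilde Z\,dt$. Therefore
$$V_+^r\le\mathbb E\sum_n\beta^n(\Delta\,h\cdot w_n+l_n)+C\vartheta=U(q^r)+C\vartheta .$$

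## 8. The lower bound

Let $T$ be admissible. We may assume $\mathcal J^r(T)\le U(q^r)\le C$. We build a discrete strategy that imitates $T$. Its imitation error will be bounded by a small multiple of its own Bellman gap, plus $C\vartheta$.

**Step 1: an adapted allocation.** There is an allocation process $T'$ such that $T'(t)$ is $\mathcal F_{N(t)+\mathbf 1}$-measurable and $|T'(t)-T(t)|\le C\omega(t)/r$.

In the non-unitary case take $T'=T$. In the unitary case let $\tilde T_k(t)=r^{-2}\sum_{n\le N_k(t)}v_k(n)$. This process is adapted, and $0\le T_k-\tilde T_k\le C\omega/r$. At each server, feed the $\tilde T_k$ of its activities as work into an auxiliary unit-rate priority queue. Let $T_k'$ be the work of class $k$ that this queue has processed. Its total backlog is
$$\sup_{s\le t}\Big[\sum_k\big(\tilde T_k(t)-\tilde T_k(s)\big)-(t-s)\Big]\le C\omega(t)/r,$$
because $T$ respects the server's capacity. For arrival streams put $T_k'(t)=t$.

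**Step 2: a time grid.** By averaging over $t_0\in[0,\Delta)$, choose a grid $t_n=t_0+n\Delta$ with
$$\sum_n\Delta\beta^n\,\mathbb E[h\cdot Q(t_n)+\gamma L(t_n)]\le e^{\gamma\Delta}\mathcal J^r(T)\le\mathcal J^r(T)+C\Delta.\tag{12}$$
Put
$$K_n=\max_{i\le n}|rGT'(t_i)|,\qquad\chi_n=\Delta(1+t_n)+\frac{K_n+\omega(t_n)}r .$$

**Step 3: the modes.** Certain steps will be called *booked*. Let $e_n$ be $T'(t_n)$ minus the sum of $\Delta x_i$ over booked steps $i<n$. If $e_n-\Delta x\in\operatorname{cone}\mathcal A$ for some $x\in\mathcal V$, take the first such $x$ as $x_n$ and book step $n$. Otherwise let $x_n$ be a fixed vertex and do not book the step.

By induction, $e_n\in\operatorname{cone}\mathcal A$. Its arrival coordinates equal $t_0$ plus $\Delta$ times the number of earlier unbooked steps, and they dominate its other coordinates. At an unbooked step $i$, Lemma 3(d) and $Ge_i=GT'(t_i)$ give $|e_i|\le C(\Delta+K_i/r)$. Apply this at the last unbooked step before $n$, if there is one, to get
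$$\Big|T'(t_n)-\Delta\sum_{i<n}x_i\Big|\le C(\Delta+K_n/r).\tag{13}$$

**Step 4: the noise.** The strategy must draw its noise from items the policy has not yet seen. Define stopping points
$$\nu_0=N(t_0)+\mathbf 1,\qquad\nu_n^+=\nu_n+m(x_n),\qquad\nu_{n+1}=\nu_n^+\vee(N(t_{n+1})+\mathbf 1),$$
and put
$$\zeta_{n+1}=\Delta B^rx_n+\frac1r\sum_k\big(S_k(\nu_{n,k}^+)-S_k(\nu_{n,k})\big).$$
The variables $x_n,\zeta_n,Q(t_n),T'(t_n)$ are $\mathcal F_{\nu_n}$-measurable. Conditionally on $\mathcal F_{\nu_n}$, the variable $\zeta_{n+1}$ has the network noise law for $x_n$.

Call an item *skipped* if it appears in no $\zeta_i$. By induction, the numbers of skipped items up to $\nu_n$ are, coordinatewise,
$$s_n=\nu_n-\sum_{i<n}m(x_i)=\max_{j\le n}\Big(N(t_j)+\mathbf 1-\sum_{i<j}m(x_i)\Big).$$
In particular $\nu_{n,k}\le\bar n(t_n)$. By (7), (13) and Step 1,
$$|s_n|/r^2+\max_k|\nu_{n,k}/r^2-\mu_k^rT_k(t_n)|\le C\chi_n.\tag{14}$$

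Let $R_n$ be $r^{-1}$ times the sum of $\xi_k(j)$ over the skipped items up to $\nu_n$. Item $j$ of stream $k$ is skipped exactly when $j\le\nu_{0,k}$, or $\nu_{i,k}^+<j\le\nu_{i+1,k}$ for some $i$. This event is predictable for $\mathcal H^k$. Doob's inequality for each stream and (14) give
$$\mathbb E\max_{i\le n}|R_i|\le C(\mathbb E\chi_n)^{1/2}\le C(\varepsilon+\mathbb E\chi_n/\varepsilon).$$

Now set
$$\mathcal E_n=Q(t_n)-q^r-rFT'(t_n)-\sum_{1\le i\le n}\zeta_i,\qquad\mathcal E_n^*=\max_{i\le n}|\mathcal E_i|.$$
We have $\sum_{1\le i\le n}\zeta_i=\Delta B^r\sum_{i<n}x_i+r^{-1}\sum_kS_k(\nu_{n,k})-R_n$. So (8), (13) and (14) give $|\mathcal E_n|\le C(\omega(t_n)+\chi_n/\varepsilon)+|R_n|$. Writing $\langle f\rangle=\sum_n\Delta\beta^n\mathbb Ef_n$, we obtain from Lemma 7
$$\langle\mathcal E^*\rangle\le C\vartheta+C\langle K\rangle/\ell.\tag{15}$$
These quantities are finite, because $K_n\le Crt_n$.

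**Step 5: the strategy.** Start from $q^r$, use the modes $x_n$, and define adapted controls $\kappa_n\in\mathcal K$ by
$$\sum_{i\le n}\kappa_i=rGT'(t_n)+\mathcal E_n^*\kappa^\circ .$$
Then $w_n=Q(t_n)-\mathcal E_n+\mathcal E_n^*u^\circ\ge0$, so this is a strategy. Write its cost as $U(q^r)+b$, where $b\ge0$. Summation by parts, $1-\beta\le\gamma\Delta$, Step 1 and (12) give
$$U(q^r)+b\le\mathcal J^r(T)+C\vartheta+C\langle\mathcal E^*\rangle.\tag{16}$$

By (5), $b=\mathbb E\sum\beta^nb_n$. Lemma 4(a) therefore gives
$$\langle K\rangle\le C\big(1/\varepsilon+b/\Delta+\langle\mathcal E^*\rangle\big).$$
Insert this in (15) and absorb the term $C\langle\mathcal E^*\rangle/\ell$. We get
$$\langle\mathcal E^*\rangle\le C\vartheta+\frac{Cb}{r\varepsilon^3}.$$
For large $C_0$, the resulting multiple of $b$ on the right of (16) is at most $b$. Hence $U(q^r)\le\mathcal J^r(T)+C\vartheta$.

This completes the proof of (1), and of Theorem 1. ∎

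## 9. Proof of Theorem 2

In this section time, queue lengths and idleness are unscaled. Both examples start empty, have $h=\mathbf 1$, and have rates independent of $r$. Let $\mathcal I(t)$ be the cumulative idleness that is charged. Every policy satisfies
$$\mathcal J^r\ge c_0\Big(r^{-3}\,\mathbb E\int_0^{3r^2}|Q|\,dt+r^{-1}\,\mathbb E\,\mathcal I(3r^2)\Big).\tag{17}$$

### The case $2<p\le3$

Take one buffer and two servers, each with service time exactly 1. Served jobs leave. Only idleness of server 1 is charged, at unit rate.

Let $w=r^{2/p}$. An interarrival time equals $w$ with probability $r^{-2}$. Otherwise it equals $b_r/2$ or $3b_r/2$ with equal probability, where $b_r\to2/3$ makes the mean exactly $2/3$. The $p$-th moments are bounded, and $\delta_r=O(w^2/r^2)=o(r^{-\alpha(p)})$.

The only mode runs the servers at rates $1$ and $1/2$. Varying the second rate moves the state in either direction at no cost. So $V(0)=0$.

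Let $t_n$ be the $n$-th arrival time. For an admissible policy, $Q(t_n-)$ is determined by the first $n$ interarrival times, the service streams and the independent σ-field. So the next interarrival time is independent of $(t_n,Q(t_n-))$. If that time equals $w$, server 1 idles for at least $w-2-Q(t_n-)$ during it. Hence
$$\mathbb E\,\mathcal I(3r^2)\ge r^{-2}\,\mathbb E\sum_{t_n\le r^2}\big(w-2-Q(t_n-)\big).$$

For large $r$, the expected number of terms is at least $r^2$ by Wald's identity. Interarrival times are at least $1/4$, and $Q$ does not increase between arrivals. So $\sum_{t_n\le r^2}Q(t_n-)\le4\int_0^{r^2}Q\,dt$. By (17), $\mathcal J^r\ge c_0(w-2)/r$, which is of order $r^{-(1-2/p)}$.

### The case $p\ge3$

Take buffers and servers numbered $0,1,2$, and charge all idleness at unit rate. Jobs arrive at buffer 0 exactly every $1/2$ time unit. Server 0 serves them in time exactly $1/2$ and sends each to buffer 1 or 2 by a fair coin.

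Server $i\in\{1,2\}$ serves buffer $i$ in time exactly 1. It also has a *cross activity*, which serves buffer $3-i$ in time $1/2$ or $3/2$ with equal probability. Jobs then leave. All durations are bounded and $\delta_r=0$.

In the mode without cross activities, the noise lies along $(0,1,-1)$. Cross activities move the state along this line in both directions at no cost. So $V(0)=0$.

Let $w=r^{2/3}$. Suppose that along a subsequence some admissible policies have $\mathcal J^r=o(r^{-1/3})$. By (17), $\mathbb E\,\mathcal I(3r^2)=o(w)$ and $\mathbb E\int_0^{3r^2}|Q|\,dt=o(w^4)$. By averaging, there are deterministic times $t^*\in[2r^2,3r^2]$ and $t_j=t_0+jw^2\le2r^2$, $0\le j\le\lfloor w\rfloor$, such that
$$\mathbb E|Q(t^*)|=o(w),\qquad\sum_j\mathbb E|Q(t_j)|=o(w^2).$$

*Cross activities are used little.* With $k$ ranging over the two cross activities, put
$$n_\times(t)=\sum_k(N_k(t)+1),\qquad M(t)=\sum_k\sum_{n\le N_k(t)+1}(v_k(n)-1).$$
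By optional sampling at bounded stopping points [Ku], $M$ and $M^2-n_\times/4$ are martingales for $\mathcal F_{N(t)+\mathbf 1}$.

The total number of jobs equals $M$ plus the idleness of servers 1 and 2, up to a bounded error. So $\mathbb E|M(t^*)|=o(w)$, and Doob's inequality gives $\sup_{t\le t^*}|M(t)|=o_{\mathbb P}(w)$.

For fixed $\eta>0$, stop at $t^*$ or when $|M|$ first reaches $\eta w$, whichever comes first. The stopped value of $n_\times$ has mean at most $4(\eta w+1)^2$, and it equals $n_\times(t^*)$ with probability tending to one. Since $\eta$ is arbitrary, $n_\times(t^*)=o_{\mathbb P}(w^2)$.

*They cannot then cancel the routing noise.* Let $R$ be the simple random walk of routing decisions. By time $t$, server 0 has completed $\lfloor2t\rfloor-Q_0(t)$ jobs. Subtract the balance equations of buffers 1 and 2 on each interval $[t_j,t_{j+1}]$, and sum the absolute values. This gives
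$$\sum_j\big|R(\lfloor2t_{j+1}\rfloor)-R(\lfloor2t_j\rfloor)\big|\le C\Big(\sum_j|Q(t_j)|+\mathcal I(t^*)+n_\times(t^*)+w\Big)=o_{\mathbb P}(w^2).$$
The left side is a sum of $\lfloor w\rfloor$ independent terms, each with mean at least $c_0w$ and variance at most $Cw^2$. By Chebyshev's inequality it exceeds $c_0w^2/2$ with probability tending to one. This contradiction proves $\liminf r^{1/3}V_-^r>0$. ∎
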